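\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Extreme residues without zero-free regions]{Extreme residues of Dedekind zeta functions without zero-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Kim on the sharp upper and lower bounds for the residues of Dedekind zeta functions of almost all $S_{d+1}$-fields ($d=2,3,4$). It rests on the count of fields with local conditions and on the convexity bound for Hecke $L$-functions, and it uses no information about zeros. The proof is unconditional also for $S_5$-fields, and it gives a smaller exceptional set.
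\end{abstract}

\maketitle

\section{Introduction}

The zeta function of the quadratic field of discriminant $D$ has residue $L(1,\chi_D)$ at $s=1$. Littlewood \cite{Lit} showed that GRH confines this number to the range
$$
\left(\frac12+o(1)\right)\frac{\zeta(2)}{e^\gamma\log\log|D|}\leq L(1,\chi_D)\leq(2+o(1))e^\gamma\log\log|D|,
$$
with $\gamma$ denoting Euler's constant. One expects that the factors $\frac12$ and $2$ can both be replaced by $1$, which would be best possible by the examples of Littlewood and Chowla \cite{Chowla}. Montgomery and Vaughan \cite{MV} and Granville and Soundararajan \cite{GS} supported this expectation by showing that more extreme values are very rare.

Cho and Kim \cite{CK} took up the same question in higher degree. Let $K$ be an $S_{d+1}$-field, that is, a field of degree $d+1$ whose normal closure $\widehat K$ has Galois group $G=S_{d+1}$ over $\Q$. The quotient $\zeta_K(s)/\zeta(s)$ is the Artin $L$-function $L(s,\rho)$ of the $d$-dimensional standard representation, so the residue of $\zeta_K(s)$ is $L(1,\rho)$. Write $L(X)$ for the set of isomorphism classes of $S_{d+1}$-fields with $X/2\leq|D_K|\leq X$. We prove their main theorem in the following form.

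\begin{Thm}\label{bounds}
Let $d=2,3$ or $4$. There is a constant $c>0$ such that all but
$O\big(X\exp(-c\log X/\sqrt{\log\log X})\big)$ fields $K\in L(X)$ satisfy
$$
(1+o(1))\frac{\zeta(d+1)}{e^\gamma\log\log|D_K|}\leq L(1,\rho)\leq(1+o(1))(e^\gamma\log\log|D_K|)^d,
$$
where each $o(1)$ is $O\big((\log\log|D_K|)^{-1/2}\big)$.
\end{Thm}

In \cite[Theorem 1.2]{CK} the number of exceptions is bounded by the larger quantity $O\big(X\exp(-c'\frac{\log X}{\log\log X}\log\log\log X)\big)$, and the strong Artin conjecture is assumed when $d=4$. The same argument shows that both bounds are attained.

\begin{Thm}\label{families}
Let $d=2,3$ or $4$, and fix a signature $(r_1,r_2)$. Let $C$ be a conjugacy class of $S_{d+1}$ whose elements have $n_j$ cycles of length $j$ for each $j\geq1$. For large $X$, at least $X\exp\big(-e^{-\sqrt{\log\log X}}\log X\big)$ fields $K\in L(X)$ of this signature satisfy
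$$
L(1,\rho)=\left(1+O\left(\frac1{(\log\log|D_K|)^{1/2}}\right)\right)(e^\gamma\log\log|D_K|)^{n_1-1}\prod_{j\geq2}\zeta(j)^{n_j}.
$$
\end{Thm}

The identity gives the upper bound, the $(d+1)$-cycles give the lower bound, and the classes with $n_1=1$ give bounded residues. This recovers \cite[Theorems 1.3 and 1.4]{CK}, with more fields in each family.

As in \cite{CK}, there are two steps. The first truncates the Euler product at a power of $\log X$. Cho and Kim do this with the automorphy of $\rho$ and the zero density theorem of Kowalski and Michel \cite{KM}. Later work showed that automorphy can be avoided. Lemke Oliver, Thorner and Zaman \cite{LOTZ} proved an unconditional zero density theorem. Lemke Oliver and Smith \cite{LOS} replaced zero density estimates by a general induction theorem, a large sieve, H\"older's inequality and the effective Chebotarev theorem, and obtained bounds for $L(1,\rho)$ of the right order with unspecified constants \cite[Corollary 1.16]{LOS}. See \cite{ZZ} for an application to extreme values.

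Our Section \ref{formula} is closest to \cite{LOS}. The plan of using monomial characters with faithful constituents, and of applying a large sieve to a high power of a prime sum, is found there; those authors trace the power trick to Friedlander and Iwaniec. Large sieves derived from tensor product $L$-functions appear earlier in Duke and Kowalski \cite{DK}. The simplification here is to work at the single point $\sigma=1+X^{-1/1000}$. There the entire tail of the Euler product converges absolutely and is handled by one use of the Cauchy--Schwarz inequality, while convexity lets us return to $s=1$. So we need no Chebotarev theorem, zero-free region or bound for exceptional zeros. (The recent preprints \cite{OAI,Liu} announce zero-free half-planes, which would give this step by far deeper means. We do not use them.)

The second step yields the sharp constants, and it is needed even under GRH. It is a moment estimate, following \cite{MV,GS,Lam,CK}. We start the prime sum at $e^{\sqrt{\log\log X}}\log X$ rather than at a multiple of $\log X$, which the error term in Theorem \ref{bounds} permits. The ramified primes can then be discarded at the outset, and a crude count replaces the case analysis of \cite[Proposition 4.3 and Lemma 4.7]{CK}.

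Throughout, $d\in\{2,3,4\}$, $X$ is large, and $p$ denotes a prime. Implied constants are absolute unless a subscript says otherwise.

\section{Counting fields with prescribed Frobenius classes}

We quote the same counting theorem as \cite{CK}, but need it only for unramified conditions. It is due to Taniguchi and Thorne \cite[Theorem 1.3]{TT} for $d=2$, and to Cho and Kim \cite{CLT} for $d=3,4$. See also \cite{EPW}.

\begin{Thm}[\cite{TT,CLT}]\label{count}
There are constants $0<\delta<1$, $\kappa>0$, $A(r_2)>0$ and numbers $0<f(p)<2$ with the following property. Let $q\geq1$ be squarefree, and choose a conjugacy class $C_p$ of $G$ for each $p\mid q$. The number of $K\in L(X)$ of signature $(r_1,r_2)$ in which every $p\mid q$ is unramified with $\Frob_p\in C_p$ is
$$
A(r_2)X\prod_{p\mid q}\frac{|C_p|}{|G|(1+f(p))}+O(q^\kappa X^\delta),
$$
uniformly in $q$ and in the classes $C_p$.
\end{Thm}

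In particular $|L(X)|\ll X$. Let $\chi$ be the character of $\rho$. We put
$$
a_K(p)=\chi(\Frob_p)\ \text{ if }p\nmid D_K,\qquad a_K(p)=0\ \text{ if }p\mid D_K,
$$
so that $|a_K(p)|\leq4$.

\begin{Lem}\label{single}
If some prime occurs exactly once in the list of primes $p_1,\dots,p_k\leq x$, then
$$
\sum_{K\in L(X)}a_K(p_1)\cdots a_K(p_k)\ll(28x^\kappa)^kX^\delta.
$$
\end{Lem}

\begin{proof}
Only fields unramified at every $p_i$ contribute. Sort them by signature and by their Frobenius classes at these primes, and apply Theorem \ref{count}. The main term factors over the distinct primes in the list, and a prime occurring once gives the factor $\sum_C|C|\chi(C)=0$. Since $G$ has at most $7$ classes, there are $O(7^k)$ error terms, each $O(4^kx^{\kappa k}X^\delta)$.
\end{proof}

\section{Formula for $L(1,\rho)$ without a zero-free region}\label{formula}

The Euler factor of $L(s,\rho)$ at $p$ is
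$$
L_p(s,\rho)=(1-p^{-s})\prod_{\mathfrak p\mid p}(1-N\mathfrak p^{-s})^{-1}.
$$
There are between $1$ and $d+1$ primes $\mathfrak p$ of $K$ above $p$, and $p\leq N\mathfrak p\leq p^{d+1}$. Hence
\begin{equation}\label{euler}
(1-p^{-1})(1-p^{-d-1})^{-1}\leq L_p(1,\rho)\leq(1-p^{-1})^{-d}.
\end{equation}
For real $s\geq1$, the difference $\log L_p(s,\rho)-a_K(p)p^{-s}$ is $O(p^{-2})$ if $p\nmid D_K$, and is $O(p^{-1})$ for the $O(\log X)$ primes dividing $D_K$. Thus, for $u\geq2$,
\begin{equation}\label{log}
\sum_{p>u}\left|\log L_p(s,\rho)-\frac{a_K(p)}{p^s}\right|\ll\frac{\log X}u.
\end{equation}
The aim of this section is the following formula.

\begin{Prop}\label{short}
There is an absolute constant $\beta\geq2$ such that, with $x=(\log X)^\beta$, all but $O(X^{1/2})$ fields $K\in L(X)$ satisfy
$$
L(1,\rho)=\left(1+O\left(\frac1{\log X}\right)\right)\prod_{p\leq x}L_p(1,\rho).
$$
\end{Prop}

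We use the classical convexity bound \cite[Theorems 4 and 5]{Rad}. Let $\psi$ be a primitive Hecke character of finite order and conductor $\mathfrak f$ of a field $F$ of degree $n$, and put $Q=|D_F|N\mathfrak f$. If $\psi\neq1$, then $L(s,\psi)$ is entire, and for $0<\epsilon\leq\frac12$,
\begin{equation}\label{convex}
L(s,\psi)\ll_{n,\epsilon}\big(Q|s+1|^n\big)^{(1+\epsilon-\re s)/2}\qquad(\tfrac12\leq\re s\leq1+\epsilon).
\end{equation}
If $\psi=1$, the same bound holds for $\frac{s-1}{s+1}\zeta_F(s)$.

Call a representation \emph{monomial} if the group permutes the lines spanned by the vectors of some basis. Tensor products of monomial representations are monomial. Splitting the lines into orbits shows that a monomial representation is a direct sum of representations induced from one-dimensional characters. The next lemma collects known facts; for the monomial representations of $S_5$, compare \cite{Booker}.

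\begin{Lem}\label{monomial}
We have $\chi=\tr\tau_1-\tr\tau_2$, where $\tau_1,\tau_2$ are monomial representations of $G$ of dimension at most $10$, all of whose irreducible constituents are faithful.
\end{Lem}

\begin{proof}
The representation $\rho$ is irreducible and faithful, and acts on the vectors in $\C^{d+1}$ with coordinate sum zero. For $d=2,3$ take $\tau_1=\rho$ and $\tau_2=0$. A suitable basis is $(1,\omega,\omega^2),(1,\omega^2,\omega)$ with $\omega=e^{2\pi i/3}$ when $d=2$, and $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$ when $d=3$.

For $d=4$ take $\tau_1=\wedge^2\C^5\cong\rho\oplus\wedge^2\rho$, with the basis $e_i\wedge e_j$, and $\tau_2=\wedge^2\rho$. The character $\frac12(\chi(g)^2-\chi(g^2))$ of $\tau_2$ is $6$ at the identity, $-2$ on the $15$ double transpositions, $1$ on the $24$ five-cycles, and $0$ elsewhere. So $\tau_2$ is irreducible and faithful. Let $H\subset S_5$ be the group of the $20$ maps $t\mapsto at+b$ of $\mathbb F_5$, and let $\theta$ be a character of order $4$ of the coefficient $a$. Then $\theta$ is $-1$ on the five double transpositions in $H$, is $1$ on the four five-cycles, and sums to $0$ over the ten four-cycles. The formula for induced characters now gives $\tau_2\cong\Ind_H^G\theta$.
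\end{proof}

Put $\sigma=1+X^{-1/1000}$, and let $\tau$ be $\tau_1$ or $\tau_2$. Let $\lambda_K$ be the completely multiplicative function with $\lambda_K(p)=\tr\tau(\Frob_p)$ if $p>10^4$ and $p\nmid D_K$, and $\lambda_K(p)=0$ for all other $p$. It is real, and $|\lambda_K(p)|\leq10$.

\begin{Lem}\label{sieve}
There is an absolute constant $B\geq1$ such that, for every $E\subset L(X)$,
$$
\sum_{n\geq X^B}\frac1{n^\sigma}\Big(\sum_{K\in E}\lambda_K(n)\Big)^2\ll|E|X^{1/10}.
$$
\end{Lem}

\begin{proof}
For $K,K'\in L(X)$ and $\re s>1$, consider the absolutely convergent series
$$
Z(s)=\sum_{n\geq1}\frac{\lambda_K(n)\lambda_{K'}(n)}{n^s}=\prod_p\left(1-\frac{\lambda_K(p)\lambda_{K'}(p)}{p^s}\right)^{-1}.
$$
If $K=K'$, then $Z(\sigma)\ll\zeta(\sigma)^{100}\ll X^{1/10}$.

Suppose that $K\neq K'$. Then $\widehat K\neq\widehat{K'}$, because the subgroups of index $d+1$ in $G$ are all conjugate. Let $M=\widehat K\widehat{K'}$, and let $\tau_K,\tau_{K'}$ be the representations of $\Gal(M/\Q)$ obtained from $\tau$. By Lemma \ref{monomial}, their irreducible constituents have kernel $\Gal(M/\widehat K)$ and $\Gal(M/\widehat{K'})$ respectively, so none is common to both. As $\tau$ is self-dual, the monomial representation $\tau_K\otimes\tau_{K'}$ has no nonzero invariant vector. It is therefore a sum of representations $\Ind\psi$ with $\psi$ one-dimensional and nontrivial. By class field theory, $L(s,\tau_K\otimes\tau_{K'})$ is a product of at most $100$ entire Hecke $L$-functions, over fields of degree at most $100$.

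For each of these $Q\leq|D_M|$, since $Q$ is the Artin conductor of $\Ind\psi$, which is contained in the regular representation. Also $|D_M|\leq X^{O(1)}$, since the root discriminant of a compositum is at most the product of the root discriminants.

Now divide each Euler factor of $Z(s)$ by that of $L(s,\tau_K\otimes\tau_{K'})$. For $\re s\geq\frac34$ we have $|\lambda_K(p)\lambda_{K'}(p)p^{-s}|\leq\frac1{10}$, so every quotient is holomorphic and $O(1)$. It is $1+O(p^{-3/2})$ except at the $O(\log X)$ primes with $p\leq10^4$ or $p\mid D_KD_{K'}$. Together with (\ref{convex}), this shows that $Z(s)$ continues holomorphically to $\re s\geq\frac34$, and that
$$
Z(s)\ll(X|s|)^{b}\qquad(\tfrac34\leq\re s\leq\tfrac32)
$$
for an absolute constant $b>0$. Take $B=4b+4$ and $N=X^B$. Insert $e^{-n/N}=\frac1{2\pi i}\int_{(1/4)}\Gamma(s)(N/n)^s\,ds$ and move the contour past $s=0$, where the residue is $Z(\sigma)$. We get
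$$
\sum_{n\geq1}\frac{\lambda_K(n)\lambda_{K'}(n)}{n^\sigma}(1-e^{-n/N})
=-\frac1{2\pi i}\int_{(-1/4)}Z(\sigma+s)\Gamma(s)N^s\,ds\ll\frac{X^b}{N^{1/4}}=\frac1X.
$$

Finally, the weight $2(1-e^{-n/N})$ is positive, and it exceeds $1$ for $n\geq N$. Replace the condition $n\geq N$ in the lemma by this weight and expand the square. The diagonal contributes $O(|E|X^{1/10})$, and the other terms contribute $O(|E|^2/X)=O(|E|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Take $\beta=16B$, and let $m$ be the least even integer with $(\log X)^m\geq X^{1/16}$. Then $x^m\geq X^B$ and $m\leq\log X$. Put $T_K=\sum_{p>x}\lambda_K(p)p^{-\sigma}$, so that
$$
T_K^m=\sum_{n\geq X^B}\frac{\nu(n)\lambda_K(n)}{n^\sigma},
$$
where $\nu(n)$ counts the $m$-tuples of primes greater than $x$ with product $n$. As $\nu(n)\leq m!$,
$$
\sum_n\frac{\nu(n)^2}{n^\sigma}\leq m!\,(\log\zeta(\sigma))^m\leq(\log X)^{2m}.
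$$
Let $E$ be the set of $K\in L(X)$ with $|T_K|>1/\log X$. By the Cauchy--Schwarz inequality in $n$ and Lemma \ref{sieve},
$$
\frac{|E|^2}{(\log X)^{2m}}\leq\Big(\sum_{K\in E}T_K^m\Big)^2\ll(\log X)^{2m}|E|X^{1/10}.
$$
Hence $|E|\ll X^{1/4+1/10}(\log X)^8\ll X^{1/2}$.

Discard these fields for both $\tau=\tau_1$ and $\tau=\tau_2$. Every remaining field has $\sum_{p>x}a_K(p)p^{-\sigma}\ll1/\log X$. Use (\ref{log}) for the primes $p>x$, and $\log L_p(\sigma,\rho)=\log L_p(1,\rho)+O(\sigma-1)$ for the primes $p\leq x$. This gives
$$
L(\sigma,\rho)=\left(1+O\left(\frac1{\log X}\right)\right)P,\qquad P=\prod_{p\leq x}L_p(1,\rho).
$$

It remains to pass from $\sigma$ to $1$. By (\ref{convex}) with $\epsilon=1/2000$, the entire function $g(s)=(s-1)\zeta_K(s)$ is $O(X^{1/2000})$ on the disc $|s-1|\leq1/2000$. Cauchy's estimate gives $g(1)-g(\sigma)\ll(\sigma-1)X^{1/2000}$, that is,
$$
L(1,\rho)=(\sigma-1)\zeta(\sigma)L(\sigma,\rho)+O(X^{-1/2000}).
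$$
Here $(\sigma-1)\zeta(\sigma)=1+O(\sigma-1)$. The last error term is negligible, because $P\gg1/\log x$ by (\ref{euler}) and Mertens' theorem.
\end{proof}

\section{Extreme values of the residue}

\subsection{Upper and lower bound}

Keep $x=(\log X)^\beta$, and put
$$
\ell=\sqrt{\log\log X},\qquad w=e^{-\ell}\log X,\qquad y=\lceil e^{\ell}\log X\rceil,\qquad S_K=\sum_{y<p\leq x}\frac{a_K(p)}p.
$$

\begin{Prop}\label{middle}
There is a constant $c>0$ such that $|S_K|\leq1/\ell$ for all but $O(X^{1-c/\ell})$ fields $K\in L(X)$.
\end{Prop}

Let us first deduce Theorem \ref{bounds}. By (\ref{log}), the primes $y<p\leq x$ contribute $S_K+O(e^{-\ell})$ to the logarithm of the product in Proposition \ref{short}. Both $\log w$ and $\log y$ are $\ell^2+O(\ell)$, so the primes $w<p\leq y$ contribute $\ll\sum_{w<p\leq y}1/p\ll1/\ell$. Therefore, with $O(X^{1-c/\ell})$ exceptions,
\begin{equation}\label{final}
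L(1,\rho)=(1+O(1/\ell))\prod_{p\leq w}L_p(1,\rho).
\end{equation}
Since $\log\log|D_K|=\ell^2+O(1)$, Mertens' theorem and the Euler product of $\zeta(j)$ give
\begin{equation}\label{mertens}
\begin{aligned}
\prod_{p\leq w}(1-p^{-1})^{-1}&=(1+O(1/\ell))\,e^\gamma\log\log|D_K|,\\
\prod_{p\leq w}(1-p^{-j})^{-1}&=(1+O(1/w))\,\zeta(j)\qquad(j\geq2).
\end{aligned}
\end{equation}
Theorem \ref{bounds} follows from (\ref{euler}), (\ref{final}) and (\ref{mertens}).

\begin{proof}[Proof of Proposition \ref{middle}]
Let $k$ be the largest even integer with $x^{(\kappa+2)k}\leq X^{1-\delta}$. Then $k\asymp(\log X)/\ell^2$, and so $k/y\leq e^{-\ell}$. Expand $\sum_{K\in L(X)}S_K^k$ as a sum over $k$-tuples of primes in $(y,x]$. There are at most $x^k$ tuples, so by Lemma \ref{single} those in which some prime occurs exactly once contribute
$$
\ll x^k(28x^\kappa)^kX^\delta\leq X(28/x)^k.
$$

Any other tuple has $j\leq k/2$ distinct entries, with multiplicities $e_1,\dots,e_j\geq2$. Its pattern of equalities is fixed by choosing the $j$ positions where a new prime appears, and saying which of them each other position repeats. So there are at most $\binom kjk^{k-j}$ patterns. For each pattern, the sum of $1/(p_1\cdots p_k)$ is at most $\prod_i\sum_{n>y}n^{-e_i}\leq\prod_iy^{1-e_i}=y^{j-k}$. These tuples therefore contribute at most
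$$
|L(X)|\,4^k\sum_{j\leq k/2}\binom kj\left(\frac ky\right)^{k-j}\ll X(8e^{-\ell/2})^k.
$$
This dominates the first contribution. As $k$ is even, the number of fields with $|S_K|>1/\ell$ is at most
$$
\ell^k\sum_{K\in L(X)}S_K^k\ll X(8\ell e^{-\ell/2})^k\leq Xe^{-k\ell/4}\leq X^{1-c/\ell}
$$
for a suitable $c>0$.
\end{proof}

\subsection{Families of fields with extreme or bounded residues}

Let $C$ be as in Theorem \ref{families}. Apply Theorem \ref{count} with $q=\prod_{p\leq w}p\leq4^w=X^{o(1)}$, and with $C_p=C$ for every $p\mid q$. Each local density is at least $1/360$, and $\pi(w)=o(w)$. So the number of fields of the given signature that meet these conditions is at least
$$
A(r_2)X\cdot360^{-\pi(w)}-X^{\delta+o(1)}\geq2Xe^{-w}.
$$
Since $X^{1-c/\ell}=o(Xe^{-w})$, at least $Xe^{-w}$ of them satisfy (\ref{final}). For these fields,
$$
L_p(1,\rho)=(1-p^{-1})\prod_{j\geq1}(1-p^{-j})^{-n_j}\qquad(p\leq w),
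$$
and (\ref{mertens}) completes the proof of Theorem \ref{families}.

\end{document}
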